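\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\ff{\mathfrak{f}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\re}{Re}

\title{Secondary terms for counting fields\\ with Galois group $C_2\wr H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be any transitive $2$-group of degree at least $4$ that contains a transposition.
We prove that, over any number field, the count of $G$-extensions by discriminant
has the expansion $CX-X^{1/2}Q(\log X)$, with error $O(X^{3/7+\eps})$ after smoothing.
We find the degree of the polynomial $Q$ and show that its leading coefficient is positive.
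We prove a similar result for $C_2\wr H$, where $H$ is any nilpotent or regular Galois group.
Over $\Q$, for all but finitely many of the $2$-groups, we obtain the secondary term without smoothing.
The proofs use the recently proved extended Riemann hypothesis.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $F$ be a number field and $G$ a transitive permutation group.
A $G$-extension is a field $K/F$, taken up to $F$-isomorphism, whose Galois closure has group $G$
as a permutation group of the $F$-embeddings of $K$.
Write $D_K=N(\Delta_{K/F})$, and let $N_F(G,X)$ count the $G$-extensions with $D_K\leq X$.
Malle's conjecture~\cite{malle} concerns the main term of this function.
Much less is known about the next term when $G$ is nonabelian.
The principal examples are the terms of order $X^{5/6}$ for cubic fields (see~\cite{BST,TT})
and for smoothed counts of $S_4$-quartic fields (see~\cite{ST}).

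We find the secondary term for an infinite family of groups over every base field.
Apart from $C_2$, the groups in our first result are exactly the nilpotent groups
for which $N_F(G,X)$ grows linearly.

\begin{theorem}\label{T:1}
Let $G$ be a transitive $2$-group of degree at least $4$ containing a transposition.
Let $b$ be the number of conjugacy classes of double transpositions in $G$, except that $b=3$ when $G=D_4$.
There are constants $C,\delta>0$, and a polynomial $Q$ of degree exactly $b-1$ with positive leading
coefficient, such that
\begin{equation}\label{E:main}
N_F(G,X)=CX-X^{1/2}Q(\log X)+\cE(X)\,,
\end{equation}
where, for every $\omega\in C_c^\infty(0,\infty)$,
$$
\int_0^\infty\cE(Xy)\,\omega(y)\,dy\ll_\omega X^{3/7+\eps}
\qquad\text{and}\qquad
\frac1X\int_X^{2X}\cE(y)^2\,dy\ll X^{1-\delta}\,.
$$
\end{theorem}

For example, a general tower of $j\geq3$ quadratic extensions has as its group a Sylow $2$-subgroup of $S_{2^j}$.
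The secondary term then has order $X^{1/2}(\log X)^{j-1}$.

The main term for $D_4$ over $\Q$ is due to Cohen, Diaz y Diaz, and Olivier~\cite{CDO}, with error $O(X^{3/4+\eps})$.
Their computations~\cite{CDO2} led them to expect the exponent $1/2$ and possibly a second term.
McGown and Tucker~\cite{MT}, whose paper is our starting point, reached the exponent $5/8$.
For other base fields see~\cite{BFSV,MT}, and for smoothed counts see~\cite{ST}.
Kl\"uners~\cite{kluners} found the main term for $C_2\wr H$ under a growth hypothesis on $H$; see also~\cite{ALWW}.
For these groups and this ordering, none of the error terms is smaller than $X^{1/2}$.
Alberts and Bucur~\cite{AB} exhibit potential secondary terms for certain other orderings.

Theorem~\ref{T:1} is a case of a result on wreath products $G=C_2\wr H$, with $H$ transitive of degree $n\geq2$.
We consider two cases. In each we write $G=P\wr J$, with $J$ transitive and $P$ of degree $e$.
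\begin{itemize}
\item[(I)] $H$ contains no transposition. Here $J=H$, $P=C_2$, and $e=2$.
\item[(II)] $H=C_2\wr J$, where $J$ may be trivial. Here $P=D_4$ and $e=4$.
\end{itemize}
Put $h(E)=|\Cl(E)[2]|$.
We call such an $H$ \emph{admissible with exponent} $\theta\in[1/4,1/2)$ if $F$ has a $J$-extension and
\begin{equation}\label{E:adm}
\sum_{\text{$J$-extensions }E}h(E)^{e-1}D_E^{-e\sigma}<\infty\qquad\text{for all }\sigma>\theta\,.
\end{equation}
We show in Lemma~\ref{L:adm} that every nilpotent $H$ is admissible.
So is every group that occurs as a Galois group over $F$, taken in its regular representation.

\begin{theorem}\label{T:2}
Let $H$ be admissible with exponent $\theta$, let $G=C_2\wr H$, and define $b$ as above. Put
$$
\sigma_0=\max\left(\frac37\,,\ \frac{3+4\theta}{10}\right)<\frac12\,.
$$
The series $\xi_G(s)=\sum_KD_K^{-s}$ over $G$-extensions continues meromorphically to $\re s>\sigma_0$,
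with polynomial growth in vertical strips.
Its only poles there are a simple pole at $s=1$ and a pole of order exactly $b$ at $s=1/2$.
The leading coefficient at $s=1/2$ is negative.
The conclusions of Theorem~\ref{T:1} hold for $G$, with $\sigma_0$ in place of $3/7$.
\end{theorem}

We can also bound the error at every $X$.

\begin{theorem}\label{T:3}
In the setting of Theorem~\ref{T:2}, let $d=[F:\Q]$ and let $r$ be the number of orbits of $H$ on $\{1,\dots,n\}^2$. Then
$$
\cE(X)\ll X^{1/2}(\log X)^{dr/4+e-1+\eps}\,.
$$
In particular, if $b>dr/4+e$, then for some $C'>0$ we have
$$
N_F(G,X)=CX-(C'+o(1))X^{1/2}(\log X)^{b-1}\,.
$$
When $F=\Q$, this applies to every group $G$ in Theorem~\ref{T:1} of degree at least $256$,
and to $C_2\wr H$ for every regular Galois group $H$ of order at least $10$.
\end{theorem}

We do not prove a power saving for $\cE(X)$ at every $X$.
We also do not treat groups $H$ with two overlapping transpositions, such as $H=S_3$.

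Throughout we use the extended Riemann hypothesis in the following form:
\emph{the zeros in $0<\re s<1$ of the $L$-function of a finite-order Hecke character of a number field lie on $\re s=1/2$.}
We take this from Liu~\cite[Theorem~1.1 and Corollary~1.2]{liu}, who describes the preceding work of OpenAI and of Alp\"oge.
These are very recent preprints, and we use only the statement.
A reader who prefers may regard our theorems as conditional on it.

The Riemann hypothesis readily continues $\xi_G(s)$ to $\re s>1/2$.
The difficulty lies on that line, where in case~(II) the sum over intermediate fields stops converging absolutely.
We apply Poisson summation along each of the two Klein four-subgroups of $D_4$ in turn, and then use a functional equation.
This shows that the count of all towers has a positive secondary term.
That term is exactly one ninth of the contribution of the biquadratic towers, which are among those we must discard.
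Hence the two cannot cancel.

Several ingredients come from earlier work.
Formula~(\ref{E:Phi}) is a form of Theorem~1.1 of~\cite{CDO}.
Poisson summation on Galois cohomology is developed by Alberts and O'Dorney~\cite{AO},
and the symmetry between the two four-subgroups of $D_4$ is exploited in~\cite{ASVW}.
Lemma~\ref{L:free} follows the method of~\cite{AB}, with the uniformity and the bound on the polar order that we need.
Combining functional equations with Bochner's theorem is standard for multiple Dirichlet series (see~\cite{DGH}).
\v{C}ech~\cite{cech} does this for ratios of quadratic $L$-functions.
Lemma~\ref{L:moment} is an instance of Soundararajan's method~\cite{sound}; compare~\cite{MTB}.

\section{Initial setup}\label{S:initial}

All fields below have degree bounded in terms of $F$ and $G$.
Implied constants may depend on $F$, $G$, $\eps$, and a compact set containing the real parts of the variables.
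We write $s=\sigma+it$ and $D_{K/k}=N(\Delta_{K/k})$, and we use the same notation for \'etale algebras.
The absolute Galois group of $k$ is $\Gamma_k$.
If $\phi$ is a homomorphism from a local or global Galois group to a permutation group,
$D(\phi)$ is the norm of the relative discriminant of the associated \'etale algebra.

In any field, $S$ is the set of places above $2$ and $\infty$.
For a finite set $R\supseteq S$, let $N(R)$ be the product of the norms of its finite places.
Then $c^{|R|}\ll N(R)^\eps$ for fixed $c$.
The relative discriminant of an extension unramified outside $R$ has norm $N(R)^{O(1)}$.
A superscript $R$ on an $L$-function means that the Euler factors above $R$ are omitted.

\subsection{Towers}

For $G'\leq G$, let $Y_{G'}(s)=\sum_\phi D(\phi)^{-s}$, summed over surjections $\phi:\Gamma_F\to G'$.
Then $Y_G$ is a positive constant multiple of $\xi_G$.
Let $Z(s)$ be the same sum over all $\phi:\Gamma_F\to G$ whose projection to $H$ is onto. We have
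\begin{equation}\label{E:fields}
Y_G(s)=Z(s)-Y^\flat(s)\,,\qquad
Y^\flat(s)=\sum_{\substack{G'\subsetneq G\\ G'\text{ onto }H}}Y_{G'}(s)\,.
\end{equation}
Let $B=C_2^n$ be the kernel of $G\to H$.
No group $G'$ in (\ref{E:fields}) contains a transposition, since its $G'$-conjugates would generate $B$.

Let $m$ be the degree of $J$. Fix a surjection $\Gamma_F\to J$ with associated field $E$.
Restricting to the first block maps its lifts to $P\wr J$ onto $\Hom(\Gamma_E,P)$, and every fibre has size $|P|^{m-1}$.
Applied to $C_2\wr H$, this gives a constant $c_1>0$ with
\begin{equation}\label{E:Z1}
Z(s)=c_1\sum_{\text{$H$-extensions }k}D_k^{-2s}\Phi_k(s)\,,\qquad
\Phi_k(s)=\sum_{\alpha\in k^*/k^{*2}}D_{k(\sqrt\alpha)/k}^{-s}\,.
\end{equation}

The group $D_4$ has the normal subgroups $B_0=\langle(12),(34)\rangle$ and $V_4$.
It acts on each by exchanging the two noncentral involutions.
A homomorphism $\rho:\Gamma_E\to D_4$ determines a quadratic \'etale algebra $k_\rho/E$, from $\rho$ modulo $B_0$,
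and a class $\beta_\rho\in k_\rho^*/k_\rho^{*2}$.
A pair $(k,\beta)$ comes from two homomorphisms if $k$ is a field, and from one if $k=E\times E$.

For a $J$-extension $E$, call a quadratic \'etale algebra $k/E$ \emph{generic} if it is a $(C_2\wr J)$-extension of $F$,
and \emph{special} otherwise. In case~(II) there is a constant $c_2>0$ with
\begin{equation}\label{E:Z2}
Z(s)=c_2\sum_{\text{$J$-extensions }E}D_E^{-4s}
\sum_{\substack{\rho:\Gamma_E\to D_4\\ k_\rho\text{ generic}}}D(\rho)^{-s}\,.
\end{equation}

\subsection{Class groups}

Kummer theory and Theorem~2.1 of~\cite{KW} give, respectively,
\begin{align}
\label{E:kummer}
\#\{\alpha\in E^*/E^{*2}\text{ unramified outside }R\}&\leq 2^{|R|}h(E)\,,\\
\label{E:genus}
h(k)&\ll h(E)^2|\Delta_k|^\eps\qquad([k:E]=2)\,.
\end{align}
Consequently, for $P=C_2$ or $D_4$,
\begin{equation}\label{E:homs}
\#\{\rho:\Gamma_E\to P\text{ unramified outside }R\}\ll h(E)^{e-1}(D_EN(R))^\eps\,.
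\end{equation}

If $k/E$ is special, then its Galois group over $F$ contains no transposition.
So for an odd prime $v$ of $F$ unramified in $E$, the $v$-part of $D_{k/E}$ is either $1$ or at least $(Nv)^2$.
By (\ref{E:kummer}),
\begin{equation}\label{E:special}
\sum_{k/E\text{ special}}D_{k/E}^{-\tau}\ll h(E)D_E^\eps\qquad(\tau>1/2)\,.
\end{equation}
The number of quadratic extensions of a fixed $E$ grows linearly (see~\cite{CDO}).
By (\ref{E:special}), so does the number of generic ones.

\begin{lemma}\label{L:adm}
Every transitive $2$-group $H$ of degree at least $2$ is admissible with exponent $1/4$.
Suppose $J_0$ is transitive of degree at least $3$, contains no transposition, occurs over $F$,
and satisfies $N_F(J_0,X)\ll X^{1/2+\eps}$.
Then $J_0$, $C_2\wr J_0$, $C_2\wr C_2\wr J_0,\dots$ are all admissible.
In particular, nilpotent groups and regular Galois groups over $F$ are admissible.
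\end{lemma}

\begin{proof}
A transitive nilpotent group $J$ occurs over $F$ by Shafarevich's theorem.
By~\cite[Corollary~1.8]{alberts}, it satisfies $N_F(J,X)\ll X^{1+\eps}$,
and the exponent drops to $1/2+\eps$ if $J$ has no transposition.
If a transitive nilpotent group contains a transposition, then its transpositions are disjoint,
so it is a wreath product $C_2\wr J$, and nilpotency makes it a $2$-group.
When $J$ is a $2$-group, iterating (\ref{E:genus}) gives $h(E)\ll D_E^\eps$.
This proves the first assertion.

Put $\Sigma_J(f,\sigma)=\sum_Eh(E)^{f-1}D_E^{-f\sigma}$, summed over $J$-extensions.
For $f\sigma>1$, summing over quadratic extensions with (\ref{E:kummer}) and (\ref{E:genus}) gives
$$
\Sigma_{C_2\wr J}(f,\sigma)\ll\Sigma_J(2f,\sigma-\eps)\,.
$$
By~\cite{BSTTTZ}, we have $h(E)\ll D_E^{1/2-\eta}$ with $\eta>0$ depending only on the degree.
So for each $f\geq2$, the sum $\Sigma_{J_0}(f,\sigma)$ converges for some $\sigma<1/2$.
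This proves the second assertion.
Finally, regular groups of order greater than $4$ satisfy $N_F(J_0,X)\ll X^{3/8+\eps}$ by~\cite[Proposition~1.3]{EV}.
\end{proof}

\subsection{Analytic tools}

We record the standard consequences of the Riemann hypothesis that we need (see~\cite[\S5.7]{IK}).
Let $\chi$ be a Hecke character of $k$ with $\chi^2=1$, and let $q=|\Delta_k|N(\ff_\chi)$. Then
\begin{equation}\label{E:lindelof}
\frac{s-1}{s+1}L(s,\chi)\ll(q(1+|t|))^\eps\quad(\sigma\geq\tfrac12)\,,\qquad
\frac1{L(s,\chi)}\ll(q(1+|t|))^\eps\quad(\sigma>\tfrac12)\,.
\end{equation}
By the functional equation, $(s-1)L(s,\chi)\ll q^{1/2-\sigma+\eps}(1+|t|)^{O(1)}$ for $\sigma\leq1/2$.
We also have the prime ideal theorem with error $O(x^{1/2}\log^2(|\Delta_k|x))$, and Littlewood's bounds
\begin{equation}\label{E:littlewood}
\zeta_k^*(1)\gg(\log\log 16|\Delta_k|)^{-O(1)}\,,\qquad
|\zeta_k(1+it)|\gg(\log\log 16|\Delta_kt|)^{-O(1)}\,.
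\end{equation}
Here $|t|\geq1$, and $\zeta_k^*(1)$ is the residue at $s=1$.

Let $\Omega\subseteq\R^j$ be open. Call a function \emph{tempered on $\Omega$} if it is holomorphic on the tube $\Omega+i\R^j$
and has polynomial growth over each compact subset of $\Omega$.

\begin{lemma}\label{L:bochner}
A function tempered on a connected open set $\Omega$ extends to a function tempered on the convex hull of $\Omega$.
\end{lemma}

\begin{proof}
The holomorphic extension is Bochner's theorem~\cite[Theorem~2.5.10]{hormander}.
Extension introduces no new values, because if $f$ omits $c$, then $1/(f-c)$ also extends.
A compact subset of the hull lies in the hull of a connected open set $\Omega'$ that is relatively compact in $\Omega$.
For large $c$, the function $f(z)\prod_i(z_i+c)^{-c}$ is bounded over $\Omega'$, and hence over its hull.
\end{proof}

\section{Poisson summation}\label{S:poisson}

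In this section $E$ is any number field and $A$ is a finite $\Gamma_E$-module killed by $2$.
Put $A'=\Hom(A,\pm1)$. For a function $f_v$ on $H^1(E_v,A)$, use the local Tate pairing to define
$$
\hat f_v(y)=\frac1{|H^0(E_v,A)|}\sum_xf_v(x)\langle x,y\rangle\qquad(y\in H^1(E_v,A'))\,.
$$
For finite $v$, let $1_v$ be the indicator function of the group of unramified classes.
This group has order $|H^0(E_v,A)|$.

\begin{lemma}\label{L:poisson}
If $\sum_{v\nmid\infty}\|f_v-1_v\|_\infty<\infty$, then
$$
\frac1{|H^0(E,A)|}\sum_{x\in H^1(E,A)}\prod_vf_v(x)
=\frac1{|H^0(E,A')|}\sum_{y\in H^1(E,A')}\prod_v\hat f_v(y)\,.
$$
\end{lemma}

\begin{proof}
First suppose that $f_v=1_v$ and $A$ is unramified outside a finite set $R$.
Write $H^1_R$ for the classes unramified outside $R$.
By Poitou--Tate duality, the images of $H^1_R(E,A)$ and $H^1_R(E,A')$ in the local groups at $R$ are exact annihilators.
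So the two sides are proportional as functionals of $(f_v)_{v\in R}$.
The Greenberg--Wiles formula~\cite[Theorem~8.7.9]{NSW} says that the constant is $1$.

In general, expand $\prod_v(1_v+(f_v-1_v))$ and apply the first case to each term.
Both expansions converge absolutely, since $|H^1_R|\ll_{E,A}|A|^{|R|}$ for $A$ and for $A'$.
\end{proof}

Taking $f_v$ to be the indicator of the trivial class for $v\in R$, we obtain
\begin{equation}\label{E:dualsize}
|H^1_R(E,A')|\leq|A|^{|R|+1}|H^1_R(E,A)|
\end{equation}
whenever $A$ is unramified outside $R$.

Now let $v$ be an odd prime at which $A$ is unramified, and let $\tau_v$ generate tame inertia.
The map $x\mapsto x(\tau_v)$ identifies $H^1(E_v,A)$ modulo unramified classes with $A^{\Fr_v}$.
For unramified $y$ we have $\langle x,y\rangle=y(\Fr_v)(x(\tau_v))$.
Thus, if $f_v(x)=\varphi(x(\tau_v))$ for a function $\varphi$ on $A$, then
\begin{equation}\label{E:local}
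\hat f_v(y)=
\begin{cases}
\sum_{a\in A^{\Fr_v}}\varphi(a)\,y(\Fr_v)(a)&y\text{ unramified}\,,\\
0&y\text{ ramified}\,.
\end{cases}
\end{equation}
Let $y$ be a global class, and let $E_a$ be the field of definition of $a\in A$.
Then $\chi_{y,a}(g)=y(g)(a)$ is a character of $\Gamma_{E_a}$ of order at most $2$.
The sum of $y(\Fr_v)(a')$ over the $\Fr_v$-fixed $a'$ in the orbit of $a$ is the value at $\Fr_v$ of the induced character.
It is therefore the coefficient of $(Nv)^{-s}$ in the Euler factor of $L(s,\chi_{y,a})$ above $v$.

As a first application, take the base field $k$ and $A=\{\pm1\}$.
The transform at an odd prime is $1+\chi_\beta(v)(Nv)^{-s}$ for unramified $\beta$, and so
\begin{equation}\label{E:Phi}
\Phi_k(s)=\sum_{\substack{\beta\in k^*/k^{*2}\\ \text{unramified outside }S}}
\frac{L^S(s,\chi_\beta)}{\zeta_k^S(2s)}
\prod_{v\in S}\frac12\sum_{\alpha\in k_v^*/k_v^{*2}}D_{k_v(\sqrt\alpha)/k_v}^{-s}(\alpha,\beta)_v\,.
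\end{equation}
The formula extends to $k=E\times E$ by multiplicativity.
With (\ref{E:kummer}) and (\ref{E:lindelof}), it shows that $(s-1)^2\Phi_k(s)$ is holomorphic for $\sigma>1/4$ and satisfies
\begin{equation}\label{E:Phibound}
(s-1)^2\Phi_k(s)\ll h(k)D_k^{\max(0,1/2-\sigma)+\eps}(1+|t|)^{O(1)}\,.
\end{equation}
If $k$ is a field, the pole at $s=1$ is simple and has positive residue.

\section{Subgroups without a transposition}\label{S:free}

Every double transposition of $G$ lies in $P^m$.
Say that it has type~$1$ if it lies in $B$, and type~$2$ otherwise.
Type~$2$ occurs only in case~(II). There these elements lie in the abelian normal subgroup $V=V_4^m$.

\begin{lemma}\label{L:free}
Suppose $G'\leq G$ maps onto $J$ and contains no transposition.
Let $b(G')$ be the number of its conjugacy classes of double transpositions.
Then $Y_{G'}(s)$ converges for $\sigma>1/2$, and $(2s-1)^{b(G')}Y_{G'}(s)$ is tempered on $\sigma>\max(3/8,\theta)$.
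\end{lemma}

\begin{proof}
Let $\phi:\Gamma_F\to G'$ project onto $J$, with associated field $E$.
Let $S_E$ consist of $S$ and the primes of $F$ ramified in $E$.
For $v\notin S_E$, the image of inertia is generated by some $g_v\in P^m$.
The exponent of $v$ in the discriminant is $2$ if $g_v$ is a double transposition, and at least $3$ for any other $g_v\neq1$.
Write $D(\phi)=D_0D_1^2D_2^2$, where for $i=1,2$ the factor $D_i$ is the product of $Nv$ over the $v\notin S_E$ with $g_v$ of type~$i$.
Set
$$
Y_{G'}(s,w_1,w_2)=\sum_{\phi\text{ onto }G'}D_0^{-s}D_1^{-w_1}D_2^{-w_2}\,.
$$
The part of $D_0$ coming from $S_E$ is at least $D_E^e$.
By (\ref{E:adm}) and (\ref{E:homs}), the series converges absolutely for $\sigma>\max(1/3,\theta)$ and $\re w_1,\re w_2>1$.

Let $b_i$ be the number of classes of type~$i$ in $G'$.
We claim that $(w_i-1)^{b_i}Y_{G'}$ is tempered on
\begin{equation}\label{E:region}
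\sigma>\max(1/3,\theta)\,,\qquad\re w_i>1/2\,,\qquad\re w_{3-i}>1\,.
\end{equation}
There is nothing to prove for $i=2$ in case~(I).
Otherwise let $W=B$ if $i=1$ and $W=V$ if $i=2$, and put $A=G'\cap W$.

Suppose $G''\leq G'$ satisfies $G''A=G'$.
Since $A$ is abelian, each class of type~$i$ in $G''$ is a full class of $G'$.
By induction on $|G'|$, it therefore suffices to prove the claim for $\sum_{G''A=G'}Y_{G''}$.
This is the series over all $\phi$ whose reduction $\bar\phi:\Gamma_F\to G'/A$ is onto.

Fix such a $\bar\phi$ and a lift $\phi_0$. Let $R$ consist of $S_E$ and the primes ramified in $\bar\phi$.
The lifts of $\bar\phi$ are the products $x\phi_0$ with $x$ a cocycle in $A$.
The summand is a product of local functions $f_v$ of the class of $x$.
By Lemma~\ref{L:poisson}, the sum over the lifts equals
$$
\frac{|A|}{|H^0(F,A')|}\sum_y\prod_v\hat f_v(y)\,.
$$
At $v\notin R$, the map $\bar\phi$ has an unramified local lift.
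So $f_v$ is a translate of a function of the kind in (\ref{E:local}), and translation changes $\hat f_v(y)$ only by a sign.
No translation is needed where $\phi_0$ is unramified.
Thus only $y\in H^1_R(F,A')$ contribute, and
$$
\prod_{v\notin R}\hat f_v(y)=\pm\,U(s,w_1,w_2)\prod_aL^R(w_i,\chi_{y,a})\,.
$$
Here $a$ runs over representatives of the $b_i$ classes of type~$i$.
The Euler product $U$ converges absolutely and is $O(1)$ on (\ref{E:region}).
By (\ref{E:lindelof}), this expression times $(w_i-1)^{b_i}$ is $\ll N(R)^\eps(1+|w_i|)^{O(1)}$.

For $v\in R$ we use $\hat f_v(y)\ll\|f_v\|_\infty$.
If $v\in R\setminus S_E$, then $g_v\notin A$, so $g_v$ is neither trivial nor of type~$i$. Hence
$$
\prod_{v\in R}\hat f_v(y)\ll N(R)^\eps D_E^{-e\sigma}\prod_{v\in R\setminus S_E}(Nv)^{-\min(3\sigma,\,\re w_{3-i})}\,.
$$

It remains to count the pairs $(\bar\phi,y)$ for given $E$ and $R$.
The kernel of $H^1(F,A)\to H^1(F,W)$ is bounded.
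By (\ref{E:dualsize}), there are thus $\ll N(R)^\eps|H^1_R(F,W)|$ choices for $y$.
In case~(I), there are $O(1)$ choices for $\bar\phi$, and $W$ is induced from the module $\{\pm1\}$ over $E$.
In case~(II), we have $G/W\simeq C_2\wr J$.
So $\bar\phi$ is determined up to $O(1)$ choices by a quadratic algebra $E'/E$ unramified outside $R$,
and $W$ is induced from $\{\pm1\}$ over $E'$.
In both cases, Shapiro's lemma with (\ref{E:kummer}) and (\ref{E:genus}) gives $\ll h(E)^{e-1}N(R)^\eps$ pairs.
The sum over $R$ now converges, and the sum over $E$ converges by (\ref{E:adm}). This proves the claim.

By Lemma~\ref{L:bochner}, the function $(w_1-1)^{b_1}(w_2-1)^{b_2}Y_{G'}$ is tempered on the region where
$\sigma>\max(1/3,\theta)$, both $\re w_i>1/2$, and $\re(w_1+w_2)>3/2$.
Now set $w_1=w_2=2s$.
\end{proof}

For a $J$-extension $E$ in case~(II), define
\begin{equation}\label{E:W}
W_E(s)=\prod_v\frac14\sum_{\rho:\Gamma_{E_v}\to V_4}D(\rho)^{-s}\,,\qquad
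a_E=\lim_{\sigma\to1/2^+}(\sigma-\tfrac12)^3W_E(\sigma)\,.
\end{equation}
The factor at $v\notin S$ is $1+3(Nv)^{-2s}$, so $0<a_E<\infty$.

\begin{lemma}\label{L:flat}
The series $Y^\flat(s)$ has a pole of order exactly $b$ at $s=1/2$. In case~(II), we have
\begin{equation}\label{E:flatlower}
\liminf_{\sigma\to1/2^+}(\sigma-\tfrac12)^3Y^\flat(\sigma)\geq c_2\sum_Ea_ED_E^{-2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the number of orbits of $H$ on $2$-element subsets.
Then $b=\nu$ in case~(I), and $b=\max(\nu+1,3)$ in case~(II).

We first bound the order from above. Let $G'$ occur in (\ref{E:fields}).
It has at most $\nu$ classes of type~$1$.
In case~(II) it has at most two classes of type~$2$, since each block of size $4$ supports two such elements.
If it has two, then the stabilizer of each block centralizes both elements, and so acts on that block through $V_4$.
In that event every element of type~$1$ is supported on a single block, and $b(G')=3$.
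Thus $b(G')\leq b$ always, and Lemma~\ref{L:free} applies.

Next we prove (\ref{E:flatlower}). Fix $E$, and apply Lemma~\ref{L:poisson} to the trivial module $V_4$.
This writes $\sum_{\rho:\Gamma_E\to V_4}D(\rho)^{-s}$ as a finite sum of Euler products.
The term $y=0$ is $W_E(s)$. Each other term has at most a simple pole at $s=1/2$,
since at most one of its three characters $\chi_{y,a}$ is trivial.
The $\rho$ with a given $k_\rho=k$ contribute $\ll_ED_{k/E}^{-2\sigma+\eps}\zeta_E(2\sigma)$.
By (\ref{E:special}), the special $k$ contribute $O_E((\sigma-\frac12)^{-1})$ in total.
The remaining $\rho$ occur in (\ref{E:Z2}) and do not give surjections onto $G$, so they are counted by $Y^\flat$.
Fatou's lemma now gives (\ref{E:flatlower}).
In particular the order is at least $3$ in case~(II).

Finally, let $A$ be the group of even permutations in $B$. Fix one $J$-extension $E$.
Let $R_0$ consist of $S_E$ and the primes of norm at most $2^n$.
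Let $k=E$ in case~(I), and let $k/E$ be any generic extension in case~(II).
Let $\phi_0:\Gamma_F\to H\subset A\rtimes H$ correspond to $k$, so that $D(\phi_0)=D_k^2$.
Let $R$ consist of $R_0$ and the primes ramified in $k$.

Every $x\phi_0$, with $x$ a cocycle in $A$, is counted by $Y^\flat$.
We keep only the classes $x$ that are trivial at $R_0$ and unramified at $R\setminus R_0$.
Apply Lemma~\ref{L:poisson} at a real point $\sigma>1/2$.
All the local transforms are nonnegative, so we may discard every term except $y=0$.
At $v\in R\setminus R_0$ we have $\hat1_v(0)=1$.
Let $k^{(2)}$ be the \'etale algebra attached to the action on $2$-element subsets; it is a product of $\nu$ fields.
By (\ref{E:local}),
$$
Y^\flat(\sigma)\gg_E\sum_kD_k^{-2\sigma}\zeta^R_{k^{(2)}}(2\sigma)\,.
$$
Hence the order is at least $\nu$. In case~(II), (\ref{E:littlewood}) and Fatou's lemma give
$$
\liminf_{\sigma\to1/2^+}(\sigma-\tfrac12)^\nu Y^\flat(\sigma)
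\gg_E\sum_{k/E\text{ generic}}\frac{(\log\log16D_k)^{-O(1)}}{D_k}=\infty\,.
$$
So the order is at least $\nu+1$ in that case.
\end{proof}

\section{Counting all towers}\label{S:towers}

\begin{lemma}\label{L:towers}
The series $Z(s)$ continues meromorphically to $\sigma>\sigma_0$ with polynomial growth.
It is $O(|t|^\eps)$ for $\sigma>1/2$ and $|t|\geq1$, and it has a simple pole with positive residue at $s=1$.
In case~(I) there is no other pole. In case~(II) the only other pole is at $s=1/2$, where
\begin{equation}\label{E:ninth}
\lim_{s\to1/2}(s-\tfrac12)^3Z(s)=\frac19\,c_2\sum_Ea_ED_E^{-2}<\infty\,.
\end{equation}
\end{lemma}

By (\ref{E:adm}), (\ref{E:kummer}), and (\ref{E:genus}), the sum of $h(k)D_k^{-2\sigma}$ over $H$-extensions converges for $\sigma>1/2$.
So the assertions about that half-plane follow from (\ref{E:Z1}), (\ref{E:lindelof}), and (\ref{E:Phi}).

In case~(I), the bound (\ref{E:Phibound}) shows that (\ref{E:Z1}) converges absolutely for $\sigma>(1+4\theta)/6$, away from $s=1$.
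Since $1/3\leq(1+4\theta)/6\leq\sigma_0$, this finishes case~(I).

For the rest of this section we are in case~(II).
Let $Z^{\rm sp}(s)$ be the sum (\ref{E:Z2}) with ``generic'' replaced by ``special''.
By (\ref{E:genus}), (\ref{E:special}), and (\ref{E:Phibound}), the function $(s-1)^2Z^{\rm sp}(s)$ is tempered on $\sigma>(1+4\theta)/6$.
It therefore suffices to study $Z+Z^{\rm sp}$.

\subsection{A series in four variables}

Let $\cR_E$ be the set of $\rho:\Gamma_E\to D_4$ for which $\beta_\rho$ is unramified outside $S$.
Equivalently, the image of inertia at each $v\notin S$ is trivial or is generated by $(13)(24)$ or $(14)(23)$.
Let $\ff_\rho$ be the product of the ramified primes outside $S$.
Write $L(s,\rho)=L(s,\chi_{\beta_\rho})$. This is the $L$-function of the two-dimensional irreducible representation of $D_4$.

Let $\lambda$ run over the $O(1)$ possibilities for the conjugacy classes of the restrictions of $\rho$ at the places in $S$.
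For $v\in S$, put $k_v=k_\rho\otimes E_v$, let $r_v\in\{1,2\}$ be its number of field factors, and set
$$
c_v(\rho,s)=2^{-r_v}\sum_{\alpha\in k_v^*/k_v^{*2}}D_{k_v(\sqrt\alpha)/E_v}^{-s}\,(\alpha,\beta_\rho)_{k_v}\,.
$$
The product $c_\lambda(s)=\prod_{v\in S}c_v(\rho,s)$ depends only on $\lambda$. It is entire and $O(1)$ in vertical strips. Define
\begin{align*}
\Psi_{E,\lambda}(s,w,z)&=\sum_{\substack{\rho\in\cR_E\\ \text{of type }\lambda}}
\frac{L^S(s,\rho)}{N(\ff_\rho)^w\,\zeta^S_{k_\rho}(z)}\,,\\
\Psi(s,w,z,u)&=\sum_ED_E^{-u}\sum_\lambda c_\lambda(s)\Psi_{E,\lambda}(s,w,z)\,.
\end{align*}
Applying (\ref{E:Phi}) to each quadratic algebra $k/E$, we find for $\sigma>1$ that
\begin{equation}\label{E:diag}
Z(s)+Z^{\rm sp}(s)=c_2\Psi(s,2s,2s,4s)\,.
\end{equation}

\subsection{Continuation}

We show that
\begin{equation}\label{E:cleared}
(s-1)^2(w-1)^2(s+w-\tfrac32)^2\,\Psi(s,w,z,u)
\end{equation}
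is tempered on each of the following convex sets, whose inequalities refer to real parts:
\begin{align*}
\Omega_1&:\quad w>1+\max(0,\tfrac12-s)\,,\quad z>\tfrac12\,,\quad u>4\theta+\max(0,1-2s)\,,\\
\Omega_2&:\quad s>1\,,\quad w>\tfrac12\,,\quad z>1\,,\quad u>4\theta\,,\\
\Omega_3&:\quad s<0\,,\quad s+w>1\,,\quad z>1\,,\quad u>4\theta+1-2s\,.
\end{align*}

The conductor of $L(s,\rho)$ is $\asymp D_E^2N(\ff_\rho)$.
So on $\Omega_1$ the series converges absolutely, by (\ref{E:adm}), (\ref{E:homs}), and (\ref{E:lindelof}).

On $\Omega_2$ we use Poisson summation along $V_4$.
The reduction of $\rho\in\cR_E$ modulo $V_4$ defines a quadratic algebra $E'/E$ unramified outside $S$.
There are $O(h(E))$ of these. Fix one, and lift it to $\rho_0:\Gamma_E\to\langle(12)\rangle$.
Let $A$ be $V_4$ with the action through $\rho_0$.
Then $A\simeq A'$ is induced from $\{\pm1\}$ over $E'$, and the lifts are the products $x\rho_0$.

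Put $\mu=\min(\re s,\re z)>1$ and expand the Euler products.
The summand of $\Psi_{E,\lambda}$ becomes a product of local functions $g_v$ on $H^1(E_v,A)$.
For $v\in S$, the function $g_v$ imposes the condition $\lambda$. For $v\notin S$, we have
$$
g_v(x)=\varphi_v(x(\tau_v))+O((Nv)^{-\mu})\,.
$$
Here $\varphi_v$ equals $1$ at the identity, $(Nv)^{-w}$ at the two noncentral elements, and $0$ at $(12)(34)$.
Lemma~\ref{L:poisson} applies when $\re w>1$.
If $y$ is ramified at $v\notin S$, then $\hat g_v(y)\ll(Nv)^{-\mu}$ by (\ref{E:local}).
Let $R$ consist of $S$ and the primes where $y$ ramifies. Then
$$
\prod_v\hat g_v(y)=U_y(s,w,z)\prod_aL^R(w,\chi_{y,a})\,,
$$
where $a$ runs over the one or two Galois orbits of noncentral elements.
For $\re w>1/2$, the factor $U_y$ is holomorphic and $\ll N(R)^{-\mu+\eps}$.
The number of $y$ with a given $R$ is $\ll h(E)^2(D_EN(R))^\eps$.
Summing over $y$ and $E'$ continues $\Psi_{E,\lambda}$ to $\re w>1/2$, with
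\begin{equation}\label{E:omega2}
(w-1)^2\Psi_{E,\lambda}(s,w,z)\ll h(E)^3D_E^\eps(1+|w|)^{O(1)}\,.
\end{equation}
This settles $\Omega_2$. Note that a double pole at $w=1$ can come only from $E'=E\times E$ and $y=0$.
The same argument without the $L$-factors gives
\begin{equation}\label{E:Rcount}
\sum_{\rho\in\cR_E}N(\ff_\rho)^{-w}\ll h(E)^3D_E^\eps(w-1)^{-2}\qquad(1<w\leq2)\,.
\end{equation}

Quadratic Hecke characters have root number $1$. Their functional equation therefore gives
$$
\Psi_{E,\lambda}(s,w,z)=\gamma_{E,\lambda}(s)\,D_E^{1-2s}\,\Psi_{E,\lambda}(1-s,\ s+w-\tfrac12,\ z)\,.
$$
Here $\gamma_{E,\lambda}(s)$ is $\prod_{v\in S}L_v(1-s,\rho)/L_v(s,\rho)$ times the $(\frac12-s)$th power of a bounded positive integer.
It is tempered on $\sigma<1$, uniformly in $E$ and $\lambda$.
Together with (\ref{E:omega2}), this settles $\Omega_3$.

The sets $\Omega_2$ and $\Omega_3$ are disjoint, and both meet $\Omega_1$.
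By Lemma~\ref{L:bochner}, the function (\ref{E:cleared}) is tempered on the convex hull $\Omega$ of the three sets.
The closure of $\Omega$ is stable under increasing any coordinate, and it contains
$$
(\tfrac12,1,\tfrac12,4\theta)\,,\qquad(1,\tfrac12,1,4\theta)\,,\qquad(0,1,1,4\theta+1)\,.
$$
Put $\eta=\frac12-\sigma_0=\min(\frac1{14},\frac{1-2\theta}5)$.
The average of these points with weights $1-10\eta$, $4\eta$, $6\eta$ is
$$
(\tfrac12-\eta,\ 1-2\eta,\ \tfrac12+5\eta,\ 4\theta+6\eta)\,,
$$
which is at most $(\sigma_0,2\sigma_0,2\sigma_0,4\sigma_0)$ in each coordinate.
Hence $(\sigma,2\sigma,2\sigma,4\sigma)\in\Omega$ for all $\sigma>\sigma_0$.
By (\ref{E:diag}), this continues $Z(s)$, with possible poles only at $1$ and $1/2$.

\subsection{The pole at $s=1/2$}

Let $M_E(s,w,z)$ be the contribution of $E'=E\times E$ and $y=0$ to $\sum_\lambda c_\lambda\Psi_{E,\lambda}$.
It is an Euler product.

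Let $v\notin S$ and $q=Nv$. A local homomorphism to $V_4$ is a pair of characters $\chi_1,\chi_2$ of order at most $2$.
The two-dimensional representation is $\chi_1\oplus\chi_2$, and $k_v$ corresponds to $\chi_1\chi_2$.
The allowed pairs are the four unramified ones and the eight with exactly one character ramified.
Summing over them and dividing by $4$, we find that the factor of $M_E$ at $v$ is
\begin{equation}\label{E:euler}
\frac{1-q^{-z}}{(1-q^{-2s})^2}\left(1-q^{-2s-z}+2q^{-w}(1-q^{-2s})\right)\,.
\end{equation}
At $w=z=2s$ this equals $1+3q^{-2s}$.

For $v\in S$, the factor is $\frac14\sum_{\rho:\Gamma_{E_v}\to V_4}c_v(\rho,s)$.
Such a $\rho$ is a pair $(k_v,a)$ with $a\in Q_v=E_v^*/E_v^{*2}$ and $\beta_\rho=a$.
Since $(\alpha,a)_{k_v}=(N\alpha,a)_{E_v}$, summing over $a$ restricts $\alpha$ to the kernel of the norm on square classes.
By Hilbert's Theorem~90, that kernel is the image of $Q_v$. Each of its elements has $2^{2-r_v}$ preimages. Hence
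$$
\sum_{\rho:\Gamma_{E_v}\to V_4}c_v(\rho,s)=\frac{|Q_v|}4\sum_{\rho:\Gamma_{E_v}\to V_4}D(\rho)^{-s}\,.
$$
We have $|Q_v|=4/|2|_v$, so the product formula gives
\begin{equation}\label{E:MW}
M_E(s,2s,2s)=W_E(s)\,.
\end{equation}

Now put
$$
\widetilde\Psi=\frac{(w-1)^2(s+w-\frac32)^2}{z-1}\,\Psi\,,\qquad
\widetilde M=\frac{(w-1)^2(s-\frac12)^2}{z-1}\sum_ED_E^{-u}M_E\,.
$$
Every term of $\Psi$ vanishes at $z=1$, so $\widetilde\Psi$ is holomorphic over $\Omega$ away from $s=1$.
Let $\Omega_4$ be the set where $2s$, $w$, $z$ have real part greater than $1/2$ and $\re u>4\theta$.
There, by (\ref{E:euler}), $M_E$ equals $\zeta_E^S(2s)^2\zeta_E^S(w)^2/\zeta_E^S(z)$ times a bounded holomorphic factor.
By (\ref{E:adm}) and (\ref{E:lindelof}), $\widetilde M$ is holomorphic over $\Omega_4$.

Over $\Omega_2$, the terms $M_E$ account for the whole double pole at $w=1$.
So $\widetilde\Psi=\widetilde M$ on the slice $w=1$ there.
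The same slice of the tube over $\Omega\cap\Omega_4$ is convex, and the identity persists on it.
Thus $\widetilde\Psi$ and $\widetilde M$ have a common value $\kappa$ at $(\frac12,1,1,2)$.
With $s=\frac12+x$ and $x\to0$, we obtain
$$
x^3\Psi(s,2s,2s,4s)\to\frac{\kappa}{18}\,,\qquad
x^3\sum_ED_E^{-4s}M_E(s,2s,2s)\to\frac\kappa2\,.
$$
By (\ref{E:MW}), the second limit is $\sum_Ea_ED_E^{-2}$.
This proves (\ref{E:ninth}) and completes the proof of Lemma~\ref{L:towers}.

\section{Proof of Theorems~\ref{T:1} and~\ref{T:2}}\label{S:proof}

The continuation of $\xi_G$ and the simple pole at $s=1$ follow from (\ref{E:fields}) and Lemmas~\ref{L:free} and~\ref{L:towers}.
By Lemma~\ref{L:flat}, $Y^\flat$ has a pole of order $b$ at $s=1/2$.
Its leading coefficient is positive, because its Dirichlet coefficients are nonnegative.

In case~(I), and in case~(II) with $b>3$, this pole dominates $Z$.
In case~(II) with $b=3$, equations (\ref{E:flatlower}) and (\ref{E:ninth}) show that the leading coefficient of $Z$
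is at most one ninth of that of $Y^\flat$.
So in every case $\xi_G$ has a pole of order $b$ with negative leading coefficient.

Define $CX-X^{1/2}Q(\log X)$ to be the sum of the residues of $\xi_G(s)X^s/s$ at $1$ and $1/2$.
Write $\tilde\omega$ for the Mellin transform of $\omega$.
For $\sigma_0<\sigma<1/2$, Mellin inversion and a shift of contour give
\begin{equation}\label{E:mellin}
\int_0^\infty\cE(Xy)\,\omega(y)\,dy=\frac1{2\pi i}\int_{(\sigma)}\xi_G(s)\,\tilde\omega(s+1)X^s\,\frac{ds}s\ll_\omega X^\sigma\,.
\end{equation}

For $\sigma>1/2$ and $|t|\geq1$ we have $\xi_G(s)\ll|t|^\eps$.
By the Phragm\'en--Lindel\"of principle, $\xi_G(s)\ll(1+|t|)^{1/4}$ on some line with $\sigma_0<\sigma<1/2$.
Then $\xi_G(s)/s$ is square integrable on that line.
Since (\ref{E:mellin}) holds for every $\omega$, its inverse Mellin transform is $\cE$.
Plancherel's theorem gives $\int_0^\infty\cE(y)^2y^{-2\sigma-1}\,dy<\infty$,
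which yields the mean square bound with $\delta=1-2\sigma$.

This proves Theorem~\ref{T:2}.
Theorem~\ref{T:1} follows from it and Lemma~\ref{L:adm}, since $\theta=1/4$ gives $\sigma_0=3/7$.

\begin{remark}
Let $b'$ be the number of classes of double transpositions in $G$.
The Euler product of local masses that underlies the Malle--Bhargava heuristic has tame factors
$1+(Nv)^{-s}+b'(Nv)^{-2s}+O((Nv)^{-3\sigma})$.
Its pole at $s=1/2$ therefore has order at most $b'-1<b$.
So that product gives the wrong secondary term for every group treated here.
\end{remark}

\begin{remark}
For $G=D_4$ we have $Y^\flat\sim Y_{V_4}=6\xi_{V_4}$ and $Z\sim\frac19Y_{V_4}$ at $s=1/2$, while $Y_{D_4}=4\xi_{D_4}$.
Over every $F$, the secondary term is thus asymptotic to $-\frac43N_F(V_4,X)$.
Remark~1 of~\cite{MT} observes that the ratio would be $-\frac32$ if the count of all towers had error $O(X^{1/2}\log X)$.
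The pole in (\ref{E:ninth}) rules this out.
\end{remark}

\section{Proof of Theorem~\ref{T:3}}

We need a first moment bound that is uniform in the field.

\begin{lemma}\label{L:moment}
Fix $c>0$ and let $T\geq3$. Let $k$ be an $H$-extension with $D_k\leq T^c$,
and let $\chi$ be a Hecke character of $k$ unramified outside $S$ with $\chi^2=1$. Then
$$
\int_T^{2T}\left|\frac{L(\frac12+it,\chi)}{\zeta_k(1+2it)}\right|dt\ll_cT(\log T)^{dr/4+\eps}\,.
$$
\end{lemma}

\begin{proof}
We may assume that $T$ is large. By (\ref{E:littlewood}), we may ignore the denominator.
Put $\ell=\log\log T$, and let $a(p)$ be the coefficient of $p^{-s}$ in $L(s,\chi)$.
For $p$ unramified in $k$, Cauchy's inequality bounds $a(p)^2$ by $d$ times the number of primes of norm $p$ in $k\otimes_Fk$.
This algebra is a product of $r$ fields.
We use the prime ideal theorem for unramified $p>(\log T)^{10}$, and $a(p)\ll1$ for the other primes. This gives
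$$
\sum_{p\leq T}\frac{a(p)^2}p\leq\ell_1:=(dr+\eps)\ell\,.
$$

For $9\leq x\leq T$ and $T\leq t\leq2T$, Theorem~2.1 of~\cite{chandee} gives
\begin{equation}\label{E:chandee}
\log|L(\tfrac12+it,\chi)|\leq
\Bigl|\sum_{p\leq x}\frac{a_x(p)}{p^{1/2+it}}\Bigr|+
\Bigl|\sum_{p\leq\sqrt x}\frac{a'_x(p)}{p^{1+2it}}\Bigr|+c_3\frac{\log T}{\log x}\,.
\end{equation}
Here the coefficients are independent of $t$, with $|a_x(p)|\leq|a(p)|$ and $a'_x(p)\ll1$.
(For trivial $\chi$, the pole adds $O(1)$ to the explicit formula used there, since $x\leq T$.)
By Lemma~3 of~\cite{sound}, for any coefficients $c_p$ and $x^j\leq T^{1/2}$,
\begin{equation}\label{E:mean}
\int_T^{2T}\Bigl|\sum_{p\leq x}c_pp^{-it}\Bigr|^{2j}dt\ll T\,j!\Bigl(\sum_{p\leq x}|c_p|^2\Bigr)^j\,.
\end{equation}

For $\Lambda\geq\eps\ell$, we estimate the measure of the set where $\log|L(\frac12+it,\chi)|>\Lambda$.
Take $x=T^{c_3/(\eps\Lambda)}$.
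If $x<9$, then the set is empty, by (\ref{E:chandee}) with $9$ in place of $x$.
Otherwise split the first sum in (\ref{E:chandee}) at $x^{1/\ell}$ into $S_1+S_2$, and call the second sum $S_3$.
At each point of the set, either $|S_1|>\Lambda_1:=(1-3\eps)\Lambda$, or one of $|S_2|$, $|S_3|$ exceeds $\eps\Lambda$.

The squared coefficients of $S_2$ and $S_3$ sum to $O(\log\ell)$.
So (\ref{E:mean}) with $j=\lfloor\eps\Lambda/(2c_3)\rfloor$ shows that the last two events have measure $O(T\exp(-2\Lambda))$.
For $S_1$, take $j=\lfloor\Lambda_1^2/\ell_1\rfloor$ if $\Lambda\leq\ell^{3/2}$, and $j=\lfloor\Lambda\rfloor$ otherwise.
Altogether the measure is
$$
\ll T\Lambda\exp(-\Lambda_1^2/\ell_1)+T\exp(-2\Lambda)\,.
$$
Integrating against $\exp(\Lambda)\,d\Lambda$ gives $O(T\exp((dr/4+O(\eps))\ell))$, as required.
\end{proof}

We claim that
\begin{equation}\label{E:Zmean}
\int_T^{2T}|Z(\tfrac12+it)|\,dt\ll T(\log T)^{dr/4+e-2+\eps}\qquad(T\geq3)\,.
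\end{equation}
In case~(I), insert (\ref{E:Phi}) into (\ref{E:Z1}).
Use Lemma~\ref{L:moment} when $D_k\leq T$, and (\ref{E:lindelof}) when $D_k>T$.
The claim follows because $\sum_kh(k)D_k^{-1+\eps}$ converges.

In case~(II), let $s=\frac12+it$ with $T\leq t\leq2T$, and put $T_1=T^c$ for a large constant $c$. Consider
$$
\frac1{2\pi i}\int_{(1)}\Psi(s,\,2s+\tau,\,2s,\,4s+\tau)\,\Gamma(\tau)T_1^\tau\,d\tau\,.
$$
This equals the series defining $\Psi(s,2s,2s,4s)$ with the weight $\exp(-D_EN(\ff_\rho)/T_1)$ inserted.
Since $(\frac12,1,1,2)\in\Omega$, we may shift to $\re\tau=-\eta'$ for a small fixed $\eta'>0$.
The pole at $\tau=0$ gives $\Psi(s,2s,2s,4s)$.
The poles at $\tau=-2it$ and $\tau=-3it$ give $O(1)$, by the decay of $\Gamma$.
The new integral is $\ll T^{O(1)}T_1^{-\eta'}\ll1$.

By (\ref{E:special}) and the inequality $1-\exp(-y)\leq y^{\eta'}$, the special terms of the weighted series
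sum to $Z^{\rm sp}(s)/c_2+O(1)$. The terms with $D_EN(\ff_\rho)>T_1^2$ are negligible. Hence
$$
Z(s)\ll1+\sum_ED_E^{-2}
\sum_{\substack{\rho\in\cR_E,\ k_\rho\text{ generic}\\ D_EN(\ff_\rho)\leq T_1^2}}
\frac1{N(\ff_\rho)}\left|\frac{L(s,\rho)}{\zeta_{k_\rho}(2s)}\right|\,.
$$
Now Lemma~\ref{L:moment}, together with (\ref{E:Rcount}) at $w=1+1/\log T$, gives (\ref{E:Zmean}).

Both $Z$ and $Y^\flat$ have nonnegative coefficients, so we may bound their summatory functions by smoothed ones.
For small $\vartheta>0$, choose smooth $\omega_-\leq1_{[0,1]}\leq\omega_+$ on $[0,\infty)$
that agree outside $[1-\vartheta,1+\vartheta]$ and satisfy $\omega_\pm^{(j)}\ll_j\vartheta^{-j}$.
Then $\tilde\omega_\pm(s)\ll_j|s|^{-1}(1+\vartheta|s|)^{-j}$ in vertical strips within $\sigma>0$,
and $\tilde\omega_\pm(s)=1/s+O(\vartheta)$.

For $Y^\flat$, take $\vartheta$ to be a small negative power of $X$, and shift to a line with $\sigma_0<\sigma<1/2$.
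Its summatory function then equals the residue of $Y^\flat(s)X^s/s$ at $1/2$, up to an error $O(X^{1/2})$.

For $Z$, take $\vartheta=1/X$. Shift to the line $\sigma=1/2$, indented to the left of $s=1/2$.
The part with $|t|\leq3$ contributes $O(X^{1/2})$.
Summing (\ref{E:Zmean}) over dyadic ranges, we see that the rest contributes
$O(X^{1/2}(\log X)^{dr/4+e-1+\eps})$.
Subtracting the two expansions gives the bound for $\cE(X)$.

It remains to check the examples, for which $d=1$.
With $\nu$ as in the proof of Lemma~\ref{L:flat}, we always have $r\leq2\nu+1$.
So $b>r/4+e$ in both cases once $\nu\geq7$.
A transitive $2$-group $H$ of degree $2^j$ preserves nested block systems with blocks of sizes $2,4,\dots,2^j$, so $\nu\geq j$.
This covers the groups $G$ of degree at least $256$.
If $H$ is regular of order $n\geq10$, then $r=n$, $e=2$, and $b=\nu\geq\lceil(n-1)/2\rceil>n/4+2$.
This completes the proof.

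\end{document}
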